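# Carriers on the double helix: a sharp bound on the low frequency spectral weight of native DNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low frequency optical weight of charge carriers on a base pair stack is bounded to all orders in the transfer integral, for every base sequence. The bound consists of an activated term with an optimal prefactor and a vibrational term of optimal order, and does not involve the localization length. For local environments its form survives at any doping and with finite range interactions of any strength. It turns a measured loss into a lower limit on the number of carriers.

---

How much of the electrical response of DNA belongs to its electrons is still disputed. DC measurements have been read as showing a metal, a semiconductor and an insulator [1], and those with controlled contacts and salt content find a very large resistance [2]. Contactless experiments nevertheless show a sizable microwave and millimeter wave loss [3,4]. Helgren et al. [4] fitted it by $\sigma_1=A(T)\omega^\alpha$ and assigned it to $N\sim10^{19}\,\mathrm{cm^{-3}}$ carriers, with a localization length $\xi$ no larger than the base spacing $a$. Since $N$ and $\xi$ enter the hopping formulas together, both were estimated by analogy with an organic conductor. Briman et al. [5] later found the same loss in single and double strands, and accounted for most of it by the relaxation of water. Calculations for wet DNA [6] and measurements on dry powders [7] have kept an electronic contribution in play.

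To decide how large that contribution can be, one must know how strongly a single carrier can absorb. Small polaron theory gives the answer to second order in the transfer integral $t$ [8], and the recent ceiling on the mobility due to Hunt [9] also rests on golden rule rates. In DNA, however, $t\approx0.05$ eV is twice $k_BT$ at room temperature, and the expansion is not controlled. Treatments that go further are numerical, mean field or semiclassical [10]. The f-sum rule is exact, but it counts the high frequency absorption as well. We know of no earlier bound that retains the activation factor at all orders in $t$.

Here we prove such a bound. It replaces the estimate by analogy with an inequality for $N$ in which $\xi$ does not appear. We treat dilute carriers first, with explicit constants, and show that neither term of the bound can be removed. We then turn to interacting carriers and to the magnitude of the loss in DNA. The work is analytical, and no new data are reported.

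We describe the stack as an open chain with one orbital per base pair. With $\hbar=1$ and $\beta=1/k_BT$, one carrier has the Hamiltonian

$$
H=\sum_x\Big[\epsilon_x(Q)+\sum_k\Omega_kg_{kx}(B_k+B_k^\dagger)\Big]|x\rangle\langle x|
-\sum_xt_x(Q)\big(|x+1\rangle\langle x|+\mathrm{h.c.}\big)+\sum_k\Omega_kB_k^\dagger B_k. \tag{1}
$$

The $B_k$ describe quantum vibrations and solvent modes, with real couplings $g_{kx}$. The classical coordinates $Q$ describe counterions and slow structural fluctuations [11]. They enter $H$ as parameters, are summed over in the Gibbs state, and need not be harmonic. We write $\langle\cdots\rangle_Q$ for their average in the absence of the carrier. The site energies are arbitrary, so they include the sequence and any quenched disorder. We assume $|t_x|\le t$ with $t_x$ real, and a change of signs of the orbitals makes $t_x\ge0$. No estimate below depends on the length of the chain or the number of modes.

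Three numbers characterize the environment. The first, $S_c\ge0$, measures how well the classical coordinates distinguish two positions of the charge. We require, for all $x\ne x'$,

$$
\big\langle e^{-\beta(\epsilon_x+\epsilon_{x'})/2}\big\rangle_Q\le e^{-S_c}\sqrt{z_xz_{x'}},\qquad z_x=\langle e^{-\beta\epsilon_x}\rangle_Q<\infty. \tag{2}
$$

For the modes, let $D_\Omega(\tau)=\cosh[\Omega(\beta/2-|\tau|)]/\sinh(\beta\Omega/2)$. We choose reference Huang–Rhys factors $s_k\ge0$, normally those for transfer between neighbors, such that for all $x\ne x'$

$$
\phi_{xx'}(\tau)\equiv\sum_k\Omega_k^2(g_{kx}-g_{kx'})^2D_{\Omega_k}(\tau)\ \ge\ \phi(\tau)\equiv\sum_k\Omega_k^2s_kD_{\Omega_k}(\tau). \tag{3}
$$

The other two numbers are

$$
S_q=\sum_ks_k\tanh\frac{\beta\Omega_k}{4},\qquad m=\beta^3\max_{x,x'}\sum_k\Omega_k^3(g_{kx}-g_{kx'})^2. \tag{4}
$$

We put $S=S_c+S_q$ and $b=\beta t$. In a slow Gaussian medium with reorganization energy $\lambda$, $S$ is the Marcus exponent $\lambda/4k_BT$, and $m\to0$.

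The quantity to be bounded is the spectral weight of the carriers in the thermal window,

$$
W=\int_0^\infty\sigma_1(\omega)\,\frac{\beta\omega/2}{\sinh(\beta\omega/2)}\,d\omega\equiv\pi Ne^2a^2t^2\beta\,f. \tag{5}
$$

At room temperature the window function exceeds 0.998 below 1 THz. Our main result is that the dimensionless weight per carrier obeys

$$
f\le\frac{I_1(2b)}{b}\,e^{-S}+\frac{b^2I_0(2b)}{480}\Big(mK_5+\frac{m^2}{672}K_7\Big), \tag{6}
$$

where $I_n$ are modified Bessel functions and

$$
K_n=\int_0^1y^ne^{-\Psi(y)}dy,\qquad\Psi(y)=S_cy+S_qy(2-y).
$$

Since $\Psi(y)\ge Sy$, we have $K_n\le n!/S^{n+1}$, which gives the simpler form

$$
f\le\frac{I_1(2b)}{b}\,e^{-S}+b^2I_0(2b)\Big(\frac{m}{4S^6}+\frac{m^2}{64S^8}\Big). \tag{7}
$$

For comparison, the golden rule for a uniform chain gives $f=e^{-S}$. The f-sum rule, with a kinetic energy of magnitude at most $2t$ per carrier, gives $f\le1/b$.

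We now derive Eq. (6). Let $X=a\sum_xx|x\rangle\langle x|$ and $\dot X=i[H,X]$. The Boltzmann weights of two levels separated by $\omega$ differ by $2\sinh(\beta\omega/2)$ times their geometric mean. The Kubo formula therefore gives the familiar relation [12]

$$
f=\frac{\big\langle\mathrm{Tr}\,[e^{-\beta H/2}\dot Xe^{-\beta H/2}\dot X]\big\rangle_Q}{2a^2t^2Z},\qquad Z=\langle\mathrm{Tr}\,e^{-\beta H}\rangle_Q. \tag{8}
$$

We divide both traces by the partition function of the free modes, expand them in the hopping, and integrate out the modes exactly [13]. Each trace becomes an absolutely convergent sum over closed paths $x(\tau)$ of period $\beta$, integrated over their jump times. A path that spends a fraction $p_x$ of its time on site $x$ has the nonnegative weight

$$
P=\Big\langle\prod_{\rm jumps}t_x\;e^{-\beta\sum_xp_x\epsilon_x}\Big\rangle_Q\,e^{F},\qquad
F=\frac12\sum_k\Omega_k^2\iint D_{\Omega_k}(\tau-\tau')\,g_{k,x(\tau)}\,g_{k,x(\tau')}. \tag{9}
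$$

The constant path on $x$ has weight $Z_x=z_x\exp(\beta\sum_k\Omega_kg_{kx}^2)$, so $Z\ge Z_0\equiv\sum_xZ_x$.

In the numerator of Eq. (8) the velocities force two jumps, at $\tau=0$ and $\tau=\beta/2$, which we call marked. We fold the path at these times into two branches, $x_1(\tau)=x(\tau)$ and $x_2(\tau)=x(\beta-\tau)$, with $0<\tau<\beta/2$. Their separation $r=x_1-x_2$ starts at $\mu_1=\pm1$ and ends at $\mu_2=\pm1$. Since $\dot X$ is imaginary and antisymmetric,

$$
f=\frac1{2t^2Z}\sum_{\rm paths}\mu_1\mu_2\,P. \tag{10}
$$

The proof has two parts. The environment penalizes the time during which the branches are apart, and the signs nearly cancel all paths whose branches meet.

Let $y$ be the fraction of $(0,\beta/2)$ on which $r\ne0$. The exponent $\beta\sum p_x\epsilon_x$ is the time average of $\beta(\epsilon_{x_1}+\epsilon_{x_2})/2$. Hölder's inequality and Eq. (2) then give

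$$
\big\langle e^{-\beta\sum p_x\epsilon_x}\big\rangle_Q\le e^{-S_cy}\prod_xz_x^{p_x}. \tag{11}
$$

Because $\int_0^\beta D_\Omega=2/\Omega$, the exponent of the modes can be written as

$$
F=\beta\sum_{x,k}p_x\Omega_kg_{kx}^2-\mathcal A,\qquad\mathcal A=\frac14\iint\phi_{x(\tau)x(\tau')}(\tau-\tau').
$$

Let $E_x$ be the set of times spent on $x$. The kernel $\phi$ decreases with distance on the time circle. For such a kernel, $\int_E\int_E\phi$ is largest among sets of given measure when $E$ is an arc [14]. With $\theta_k=\beta\Omega_k/2$ we obtain

$$
\begin{aligned}
\mathcal A&\ge\frac14\sum_x\int_{E_x}\int_{E_x^c}\phi
\ \ge\ \frac12\sum_{x,k}s_k\frac{\cosh\theta_k-\cosh[\theta_k(1-2p_x)]}{\sinh\theta_k}\\
&\ge2S_q\Big(1-\sum_xp_x^2\Big)\ \ge\ S_q\,y(2-y).
\end{aligned} \tag{12}
$$

The third inequality uses $\cosh\theta z-1\le z^2(\cosh\theta-1)$ for $|z|\le1$. For the last, separated branches cannot both be on $x$, so every $p_x\le1-y/2$. Hence $\sum p_x^2\le(1-y/2)^2+(y/2)^2$.

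By Eqs. (11) and (12), a path with $j$ unmarked jumps satisfies

$$
P\le t^{j+2}e^{-\Psi(y)}\prod_xZ_x^{p_x}\le t^{j+2}e^{-\Psi(y)}\sum_xp_xZ_x. \tag{13}
$$

Summing the last factor over all translates of the path that fit in the chain gives at most $Z_0\le Z$. This step removes the sequence from the problem.

Up to translation, a path is specified by $r(\tau)$ and by which branch makes each jump. Thus $r$ steps in either direction with weight $2t$, and its propagator over a time $\tau$ is $I_{r-r'}(4t\tau)$. If the branches never meet, then $y=1$ and $\mu_1=\mu_2$. The method of images gives the total weight $I_0(2b)-I_2(2b)=I_1(2b)/b$ for each of the two signs. These paths contribute at most the first term of Eq. (6).

Suppose next that the branches meet. Let the first meeting occur at $u_1$, and the last parting at $\beta/2-u_2$. Let $M$ be the set of intermediate times at which $r\ne0$, and let $v$ be its measure. Exchanging the branches before $u_1$ reverses $\mu_1$, and exchanging them after $\beta/2-u_2$ reverses $\mu_2$. The four paths related in this way have the same $p_x$, $u_1$, $u_2$ and $v$, and cross each bond equally often. In a classical environment their weights are equal, and they cancel exactly. This is the exchange argument of Karlin and McGregor [15].

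The quantum modes spoil the cancellation by an amount that can be bounded. Write $F$ in terms of the sum and the difference of $g_{k,x_1(\tau)}$ and $g_{k,x_2(\tau)}$. There is no cross term, and the sum is unchanged by an exchange. The difference $d_k(\tau)$ contributes

$$
\frac14\sum_k\Omega_k^2\int_0^{\beta/2}\!\!\int_0^{\beta/2}\Delta_k(\tau,\tau')\,d_k(\tau)\,d_k(\tau'),
$$

where $\Delta_k=D_{\Omega_k}(\tau-\tau')-D_{\Omega_k}(\tau+\tau')$. For $\tau\le\tau'$,

$$
0\le\Delta_k=\frac{2\sinh(\Omega_k\tau)\sinh[\Omega_k(\beta/2-\tau')]}{\sinh\theta_k}\le\frac{4\Omega_k}{\beta}\,\tau\Big(\frac\beta2-\tau'\Big). \tag{14}
$$

The upper bound holds because $\ln(\sinh z/z)$ is convex, increasing and zero at the origin, and hence superadditive.

Within a group of four paths it follows that $P\propto\exp(J\mu_1\mu_2+h_1\mu_1+h_2\mu_2)$. Here $J$ couples the two end intervals to each other, and $h_1,h_2$ couple them to $M$. The Schwarz inequality gives $\sum_k\Omega_k^3|d_k(\tau)d_k(\tau')|\le m/\beta^3$, so that

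$$
|J|\le\frac{mu_1^2u_2^2}{2\beta^4},\qquad
|h_1|\le\frac{mu_1^2}{\beta^4}\int_M\Big(\frac\beta2-\tau\Big)d\tau,\qquad
|h_2|\le\frac{mu_2^2}{\beta^4}\int_M\tau\,d\tau.
$$

The two integrals add up to $\beta v/2$, so their product is at most $(\beta v/4)^2$. The average of $\mu_1\mu_2$ in the group equals $\tanh(J+J')$, with $\tanh J'=\tanh h_1\tanh h_2$. Therefore

$$
\frac{|\sum\mu_1\mu_2P|}{\sum P}\le|J|+|h_1h_2|\le\frac{u_1^2u_2^2}{2\beta^4}\Big(m+\frac{m^2v^2}{8\beta^2}\Big). \tag{15}
$$

At fixed $u_1$, $u_2$ and signs, the sum of $t^j$ over paths, up to translation, is at most

$$
(2t)^2I_0(4tu_1)\,I_0\big(4t(\beta/2-u_1-u_2)\big)\,I_0(4tu_2)\le4t^2I_0(2b),
$$

because $\ln I_0$ is also superadditive. We now sum over the four signs and set $u_1+u_2=\beta y_0/2$, so that $v=\beta(y-y_0)/2$. Using $\int_0^uu_1^2(u-u_1)^2du_1=u^5/30$, we find that the meeting paths contribute to $f$ at most

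$$
\frac{b^2I_0(2b)}{480}\int_0^1dy_0\,y_0^5\max_{y_0\le y\le1}\Big[m+\frac{m^2(y-y_0)^2}{32}\Big]e^{-\Psi(y)}. \tag{16}
$$

Since $\Psi$ is nondecreasing, the first term in the bracket gives $mK_5$. For the same reason,

$$
(y-y_0)^2e^{-\Psi(y)}\le\int_{y_0}^12(y'-y_0)\,e^{-\Psi(y')}dy'.
$$

Integrating the right side against $y_0^5$ gives $K_7/21$, so the second term gives at most $m^2K_7/672$. This proves Eq. (6).

Three further results show how little room the bound leaves. First, the prefactor of the activated term is optimal for every $b$. Take a classical environment with $t_x=t$, in which $Q$ has the following values. One value, of relative weight $e^{-S}$, makes all $\epsilon_x$ vanish. For each site there is another value, of relative weight $1-e^{-S}$, which leaves that site at zero energy and sends all others to $+\infty$. Equation (2) is then an equality. For a long chain the path counts above give

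$$
f=\frac{e^{-S}I_1(2b)/b}{1+e^{-S}[I_0(2b)-1]},
$$

whose ratio to the bound tends to one as $S\to\infty$.

Second, a random sequence comes within a fixed factor of the bound, however strong the disorder. Consider a classical environment with $t_x=t$ and with equality in Eq. (2) for neighbors. Only positive terms survive the cancellation, and those without unmarked jumps give $f\ge e^{-S}\sum_x\sqrt{Z_xZ_{x+1}}/Z$. Hölder's inequality and the sum over translates, applied to the paths of $Z$, give $Z\le I_0(2b)Z_0$.

Let $Z_x$ be determined by the base pair at $x$, and let the base pairs be independent, each type having probability at least $p$. Then $\big(\overline{\sqrt{Z_x}}\big)^2\ge p\,\overline{Z_x}$, where the bar is the sequence average. By the law of large numbers, in the limit of a long chain

$$
\frac{p}{I_0(2b)}\,e^{-S}\le f\le\frac{I_1(2b)}{b}\,e^{-S}. \tag{17}
$$

The spread of the base energies, which sets $\xi$, appears on neither side.

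Third, the power law term is real. Take two equivalent sites and a single mode $\Omega$ with Huang–Rhys factor $\lambda/\Omega$, and let $\lambda\to\infty$ at fixed $t$, $\beta$ and $\Omega$. Paths that never meet are exponentially suppressed, and $Z/Z_0\to1$. After the $u_i$ are rescaled by $\lambda$, Eqs. (13) and (15) give an integrable majorant for $\lambda^5f$, and paths with $v>0$ drop out by dominated convergence. For $v=0$ we have $\mathcal A=\lambda(u_1+u_2)+o(1)$ and

$$
J=\frac{\lambda}{\Omega}\,\frac{(\cosh\Omega u_1-1)(\cosh\Omega u_2-1)}{\sinh(\beta\Omega/2)}.
$$

Summing over the two meeting sites and the four signs gives

$$
f\simeq2t^2\int_0^\infty\!\!\int_0^\infty Je^{-\lambda(u_1+u_2)}du_1du_2\simeq\frac{2t^2\Omega^3}{\lambda^5\sinh(\beta\Omega/2)}. \tag{18}
$$

This has the same order $\lambda^{-5}$ as $m/S^6$ in Eq. (7). No bound of the form $c(b)e^{-S}$ can therefore hold for quantum modes. The extra weight is vibrational absorption that borrows its strength from the carrier, an effect known in organic conductors [16].

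We next remove the restriction to dilute carriers. Allow any filling, with at most one carrier per site, and any interaction $\sum U_{xx'}n_xn_{x'}$ of range $R\ge1$. We use the grand canonical ensemble, in which spin only shifts the chemical potential on an open chain. Let the $t_x$ be fixed, and let each site have its own independent environment. This consists of modes with $g_k^2=s_k/2$, and of classical coordinates with $\langle e^{-\beta\epsilon_x/2}\rangle_Q\le e^{-S_c/2}\sqrt{z_x}$. Then

$$
f\le c(b,R)\Big(e^{-S}+\frac m{S^6}+\frac{m^2}{S^8}\Big), \tag{19}
$$

where $c$ is independent of the sequence, the filling and the interaction strength.

To prove this, set $\rho=8R\exp(1)$ and $S_0=\rho^2b^2$. For $S\le S_0$ the sum rule $f\le1/b$ suffices, so assume $S>S_0$. Equation (8) holds with the total velocity, after division by the mean number of carriers. The paths are now histories of the occupations $n_x(\tau)$, and they carry no fermion sign on an open chain. Their weights are

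$$
\prod_{\rm jumps}t_x\;\exp\Big[-\int_0^\beta\mathcal E(\tau)\,d\tau-\sum_x\mathcal A_x\Big].
$$

The diagonal energy $\mathcal E$ includes the interactions, the chemical potential and $-\beta^{-1}\sum_xn_x\ln Z_x$. Let $\ell_x$ be the smaller of the times for which $x$ is full and empty. Then $\mathcal A_x=0$ when $\ell_x=0$. The arguments of Eqs. (11) and (12), applied to one site, give $\mathcal A_x\ge S\ell_x/\beta$.

Call a site active if $\ell_x>0$, and join active sites into clusters whenever they are within a distance $R$. If the two marked jumps lie in different clusters, the reflection $\tau\to\beta-\tau$ within one of them preserves the weight and reverses the sign. Such paths cancel.

Suppose then that both marked jumps lie in a cluster $C$ of $n$ sites, and fix the history outside $C$. The sites that interact with $C$ are inactive, so the energy of $C$ is a time independent function of its configuration. Its Boltzmann factor along the path is at most that of the best static, nonempty configuration of $C$. Summed over the outside histories, these static weights form a part of $Z$ in which $C$ is occupied. They therefore total at most $Z\sum_{x\in C}\langle n_x\rangle$. This eliminates the interactions and the sequence.

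We fold the history inside $C$ as before. Let $y$ be the fraction of time in which its two branches differ, and let $\ell=\sum_{x\in C}\ell_x$. The carrier number in $C$ is conserved, so unequal branches differ on at least two sites. Hence $\ell\ge\beta y$, and

$$
e^{-S\ell/\beta}\le e^{S_0}\,e^{-Sy}\,e^{-S_0\ell/\beta}. \tag{20}
$$

Branches that never meet supply the factor $e^{-S}$. For those that meet, the two exchanges preserve every $\ell_x$, and Eq. (15) holds with $m$ replaced by $nm$. We multiply it by $e^{-Sy}$, maximize over $v$ and integrate over $u_1$ and $u_2$. Including the factor $t^2$ of the meeting and parting jumps, this gives at most $b^2n^2(m/S^6+m^2/S^8)$.

It remains to sum $t^je^{-S_0\ell/\beta}$ over histories in $C$ that have two or four jumps at prescribed times and $j$ further jumps. All $n$ sites are active, so $j\ge n-4$ and $t^j\le\rho^{4-n}(\rho t)^j$. Also $\ell=\min_\eta\int\mathcal D_\eta\,d\tau$, where $\eta$ runs over the $2^n$ static configurations and $\mathcal D_\eta=\sum_{x\in C}|n_x-\eta_x|$.

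Replace the minimizing $\eta$ by a sum over all $\eta$. Each term is then bounded by a trace, with evolution generated by $\gamma\mathcal D_\eta-\rho t\Theta$ and at most four insertions of $\Theta$. Here $\gamma=S_0/\beta$, and $\Theta$ is the hopping operator of unit amplitude on $C$, with $\|\Theta\|\le n$.

Assign half of each site term to each adjacent bond. The block of a bond that holds one carrier has off-diagonal element $-\rho t$, and diagonal elements $0,\gamma$ or $\gamma/2,\gamma/2$. In either case its eigenvalues are at least $-\rho^2t^2/\gamma=-1/\beta$. The remaining terms are nonnegative, so each trace is at most $2^nn^4\exp(n)$. The required sum is thus at most $\rho^4n^4(2R)^{-n}$.

At most $nR^{n-1}$ clusters of size $n$ contain a given site, and $\sum_nn^72^{-n}$ converges. Summing over $C$ proves Eq. (19). The constant obtained in this way is very large, so we use only the dilute bound for numerical estimates.

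We now return to DNA. Restoring $\hbar$, any electronic absorption in a frequency band well below $k_BT/\hbar$ requires

$$
N\ge\frac{\hbar^2k_BT}{\pi e^2a^2t^2f_{\max}}\int_{\rm band}\sigma_1(\omega)\,\frac{\hbar\omega/2k_BT}{\sinh(\hbar\omega/2k_BT)}\,d\omega, \tag{21}
$$

where $f_{\max}$ is the right side of Eq. (6). We take $t=0.05$ eV and $N=10^{19}\,\mathrm{cm^{-3}}$ from Ref. [4], with $a=3.4$ Å and $T=300$ K. Then $b=1.93$ and $W=1.30\times10^{15}f\ (\Omega\,\mathrm{cm\,s})^{-1}$. The conductivity averaged from 0.1 to 1 THz cannot exceed $230f\ (\Omega\,\mathrm{cm})^{-1}$.

A stronger limit follows from one added assumption. Suppose that the electronic conductivity, which rises with frequency in the picture of Ref. [4], does not decrease before $\hbar\omega=10k_BT$. Equation (5) then gives $\sigma_1\le7.2f\ (\Omega\,\mathrm{cm})^{-1}$ at every frequency up to 1 THz.

For a harmonic environment put $\lambda=\sum s_k\hbar\Omega_k$, and let $\bar\Omega$ be the rms frequency with these weights. Since $\tanh\sqrt z/\sqrt z$ is convex, $S\ge(\lambda/\hbar\bar\Omega)\tanh(\beta\hbar\bar\Omega/4)$. We allow the spectral density for distant sites to be up to twice that for neighbors, so $m\le2\beta\lambda(\beta\hbar\bar\Omega)^2$. For $S\le12$, the elementary inequality $12(1-y)^2\le5\ln(1/y)$ gives $K_5\le e^{-S}$ and $K_7\le e^{-S}/3$. Equation (6) then reduces to

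$$
f\le\big[4.48+0.079\,(m+m^2/2016)\big]e^{-S}. \tag{22}
$$

Molecular dynamics gives $\lambda\approx1.1$ eV for holes on neighboring bases in water [17]. Polarizable force fields give smaller values [18], so Table I includes 0.8 eV as well.

| $\lambda$ (eV) | $\hbar\bar\Omega/k_BT$ | Limit on $f$ | Limit on band average | Limit if $\sigma_1$ is nondecreasing |
|---|---|---|---|---|
| 0.8 | 0 | $2.0\times10^{-3}$ | 0.46 | 0.015 |
| 0.8 | 1 | $4.9\times10^{-3}$ | 1.2 | 0.036 |
| 1.1 | 0 | $1.1\times10^{-4}$ | 0.026 | 0.0008 |
| 1.1 | 1 | $3.5\times10^{-4}$ | 0.081 | 0.0026 |
| 1.1 | 2 | $2.0\times10^{-3}$ | 0.46 | 0.015 |

*TABLE I. Upper limits from Eq. (22) for $N=10^{19}\,\mathrm{cm^{-3}}$. Conductivities are in $(\Omega\,\mathrm{cm})^{-1}$, for 0.1–1 THz and a field along the helix. They scale with $N$, and are three times smaller for randomly oriented strands.*

For the size of the observed loss we use Ref. [5]. There the conductivity per unit volume of water lies roughly between a fast Debye term, of strength 1.9 and relaxation time 170 fs, and the full response of bulk water. These two curves have band averages of 0.26 and 1.0 $(\Omega\,\mathrm{cm})^{-1}$. For a wet film that is half water, this corresponds to about 0.13–0.5 $(\Omega\,\mathrm{cm})^{-1}$.

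For $\lambda=1.1$ eV and $\hbar\bar\Omega\le k_BT$, the proposed carriers cannot produce this loss, whatever their localization length, line shape or base sequence. If their conductivity is nondecreasing, they supply at most about 2% of it in those two cases, and less than a third in every case listed. This supports the assignment to water [5] by an argument that does not rely on comparing single and double strands.

The conclusion has limits. It assumes thermal equilibrium and the one-orbital model of Eq. (1), with the macroscopic field acting along the stack. It takes $t$ and the environment as input, and it bounds an integrated weight, so it does not determine $\alpha$. Without the assumption on the line shape, the other three rows of Table I do not exclude an electronic origin. The bound also leaves room for the much smaller loss of dry powders [7]. An independent measurement of $\lambda$ and $\bar\Omega$ against humidity would, through Eq. (21), fix the least carrier density needed at each water content.

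---

[1] H.-W. Fink and C. Schönenberger, Nature **398**, 407 (1999); D. Porath et al., Nature **403**, 635 (2000); P. J. de Pablo et al., Phys. Rev. Lett. **85**, 4992 (2000).

[2] Y. Zhang et al., Phys. Rev. Lett. **89**, 198102 (2002).

[3] P. Tran, B. Alavi and G. Grüner, Phys. Rev. Lett. **85**, 1564 (2000).

[4] E. Helgren, A. Omerzu, G. Grüner, D. Mihailovic, R. Podgornik and H. Grimm, arXiv:cond-mat/0111299.

[5] M. Briman, N. P. Armitage, E. Helgren and G. Grüner, arXiv:cond-mat/0303240.

[6] A. Hübsch, R. G. Endres, D. L. Cox and R. R. P. Singh, arXiv:cond-mat/0501610.

[7] H. Kitano, K. Ota and A. Maeda, arXiv:cond-mat/0608020.

[8] R. A. Marcus, J. Chem. Phys. **24**, 966 (1956); T. Holstein, Ann. Phys. (N.Y.) **8**, 343 (1959); H. G. Reik and D. Heese, J. Phys. Chem. Solids **28**, 581 (1967).

[9] A. Hunt, arXiv:2611.04986.

[10] G. Schubert et al., arXiv:cond-mat/0505447; S. Fratini and S. Ciuchi, arXiv:cond-mat/0512202; G. Trenins and J. O. Richardson, arXiv:2202.08874.

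[11] R. Bruinsma, G. Grüner, M. R. D'Orsogna and J. Rudnick, Phys. Rev. Lett. **85**, 4393 (2000).

[12] Imaginary time correlators of this kind were used to estimate rates by P. G. Wolynes, J. Chem. Phys. **87**, 6559 (1987), and conductivities by N. Trivedi, R. T. Scalettar and M. Randeria, Phys. Rev. B **54**, R3756 (1996).

[13] R. P. Feynman, Phys. Rev. **97**, 660 (1955). For path expansions of quantum lattice gases, see J. Ginibre, Commun. Math. Phys. **14**, 205 (1969).

[14] A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976).

[15] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[16] M. J. Rice, Phys. Rev. Lett. **37**, 36 (1976).

[17] T. Steinbrecher, T. Koslowski and D. A. Case, J. Phys. Chem. B **112**, 16935 (2008).

[18] E. Vladimirov, A. Ivanova and N. Rösch, J. Chem. Phys. **129**, 194515 (2008); J. Phys. Chem. B **113**, 4425 (2009).
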